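\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nb}{\overline{N}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Counting partitions into cliques of a fixed size in graphs with a given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuckler and Kahn found, up to a subexponential factor, the least number of perfect matchings in an $n$-vertex graph with minimum degree $\delta n\geq n/2$. Pham, Sah, Sawhney and Simkin raised the problem of extending this to $K_t$-factors, that is, to partitions of the vertex set into cliques of size $t$.

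We solve this problem for every $t\geq 3$ and every $\delta\geq 1-1/(2t-2)$. The base of the exponential is an explicit function of $\delta$, and it is attained by the join of several independent sets with a nearly regular triangle-free graph. We also show that for $t\geq 8$ these graphs are no longer optimal when $\delta$ is just above the Hajnal--Szemer\'edi threshold $1-1/t$. The proof rests on a sharp lower bound for vertex-weighted clique counts in graphs of given minimum degree.
\end{abstract}

\section{Introduction and statement of results}

How does a condition on degrees constrain the number of independent sets, or of cliques, of a given size? Engbers and Galvin \cite{EG} conjectured that for $n\geq 2d$ and $t\geq 3$, the graph $K_{d,n-d}$ has the most independent sets of size $t$ among $n$-vertex graphs with minimum degree $d$, and they asked what happens when $n<2d$. Gan, Loh and Sudakov \cite{GLS} proved the conjecture and proposed an answer to the question. Chase \cite{Chase} confirmed that answer, and Chao and Dong \cite{CD} gave a short proof.

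The companion problem is to {\em minimize} the number of $t$-cliques given the minimum degree, or equivalently the number of independent $t$-sets given the maximum degree. For minimum degree $\delta n$ with $1/2\leq\delta<1$, write
\begin{equation}\label{eq-param}
r=\frac{1}{1-\delta}=p+m, \qquad p \mbox{ an integer}, \quad 1\leq m<2,
\end{equation}
and put $w=n/r$. Ignoring rounding, let $L(n,\delta)$ be the join of $p$ independent sets of size $w$ with a triangle-free $(m-1)w$-regular graph on $mw$ vertices. It is $\delta n$-regular and has $w^tf(1)$ cliques of size $t$, where
\[
f(g)=\binom{p}{t}g^t+m\binom{p}{t-1}g^{t-1}+\binom{m}{2}\binom{p}{t-2}g^{t-2}
\]
and $\binom{m}{2}=m(m-1)/2$. Lo \cite{Lo} conjectured that this is the minimum, and proved it in several cases, among them $\delta\leq 3/4$.

\medskip

Our subject is the number of ways to split the whole vertex set into such cliques. Let $F_t(G)$ be the number of {\em $K_t$-factors} of $G$, that is, of partitions of $V(G)$ into cliques of size $t$. In the complement of $G$ these are the partitions into independent sets of size $t$. The Hajnal--Szemer\'edi theorem \cite{HS} says that $F_t(G)>0$ whenever $t$ divides $n$ and $G$ has minimum degree at least $(1-1/t)n$. For $n$ divisible by $t$ set
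\[
\phi_t(n,\delta)=\min_G\left(\frac{F_t(G)}{F_t(K_n)}\right)^{t/n},
\]
where $G$ runs over the $n$-vertex graphs with minimum degree at least $\delta n$. Finding the limit of $\phi_t(n,\delta)$ is the same as finding the least value of $F_t(G)$ up to a factor $e^{o(n)}$. For $t=2$ this was done by Cuckler and Kahn \cite{CK1,CK2}.

\begin{theorem}[Cuckler and Kahn]\label{thm-CK}
For $1/2\leq\delta<1$ we have $\phi_2(n,\delta)\to\delta$ as $n\to\infty$.
\end{theorem}

Analogues for perfect matchings in dense hypergraphs appear in \cite{KSW}. For clique factors, Allen et al.\ \cite{Allen} asked whether $\phi_t(n,1-1/t)$ is bounded away from $0$. Pham, Sah, Sawhney and Simkin \cite{PSSS} proved that it is, which determines the least value of $F_t(G)$ up to a factor $C^n$. They singled out the extension of Theorem \ref{thm-CK} to $K_t$-factors as a problem of substantial interest.

The case $t=2$ is a poor guide, because there every regular graph is asymptotically extremal. For $t\geq 3$ the answer depends on the fractional part of $r$. With $r,p,m$ as in (\ref{eq-param}), define
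\[
\gamma_t(\delta)=\frac{t!}{r^t}\,\inf_{g>0}\ g^{-tp/r}f(g).
\]

\begin{theorem}\label{thm-main}
Fix $t\geq 3$ and $1-1/t<\delta<1$, and let $n\to\infty$ through multiples of $t$.
\begin{enumerate}
\item\label{item-exact} If $\delta\geq 1-1/(2t-2)$ then $\phi_t(n,\delta)\to\gamma_t(\delta)$.
\item\label{item-bounds} In all cases
\[
\prod_{j=1}^{t-1}\left(1-\frac{j}{r}\right)-o(1)\ \leq\ \phi_t(n,\delta)\ \leq\ \gamma_t(\delta)+o(1),
\]
and the two bounds agree when $r$ is an integer.
\item\label{item-fails} If $t\geq 8$ and $\delta$ is sufficiently close to $1-1/t$, then $\limsup\phi_t(n,\delta)<\gamma_t(\delta)$.
\end{enumerate}
\end{theorem}

Part \ref{item-exact} is the main result. It says that in this range $L(n,\delta)$ has, up to a factor $e^{o(n)}$, the fewest $K_t$-factors. For example,
\[
\gamma_3(7/9)=\frac{8(3+\sqrt2)}{81}.
\]
This lies strictly between the lower bound $35/81$ of part \ref{item-bounds} and the triangle density $106/243$ of $L(n,7/9)$. Part \ref{item-fails} shows that part \ref{item-exact} cannot be extended down to the Hajnal--Szemer\'edi threshold for all $t$. We do not determine the limit when $t<r<2t-2$ and $r$ is not an integer.

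\medskip

A factor has to use every vertex equally often. For that reason the number of factors is governed by {\em weighted} clique counts. Given weights $x_v\geq0$ on the vertices, let $k_t(G,x)$ be the sum of $\prod_{v\in K}x_v$ over the $t$-cliques $K$ of $G$. Write $\Nb(v)$ for the set of vertices not adjacent to $v$, including $v$ itself. The key step is the following inequality, which is exact for every $n$.

\begin{theorem}\label{thm-weighted}
Let $t,w\geq 1$ and $p\geq\max\{0,2t-3\}$ be integers, and let $G$ be a graph on $n=(p+m)w$ vertices, $1\leq m\leq 2$, with $|\Nb(v)|\leq w$ for all $v$. Let the vertices have weights $x_1\geq\cdots\geq x_n>0$. For $1\leq a\leq p$ let $X_a$ be the geometric mean of $x_{(a-1)w+1},\ldots,x_{aw}$, and let $Y$ be the geometric mean of the last $mw$ weights. Then
\[
k_t(G,x)\ \geq\ w^t\,[z^t]\left(1+mYz+\binom{m}{2}Y^2z^2\right)\prod_{a=1}^p(1+X_az).
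\]
\end{theorem}

Equality holds for $L(n,\delta)$ when the weights are constant on each of its $p+1$ parts and smallest on the triangle-free part. To prove Theorem \ref{thm-weighted} we need a bound that takes account of the minimum degree and the number of edges at the same time.

\begin{theorem}\label{thm-edges}
Let $x$ be a non-negative weighting of $G$ in which every set $\Nb(v)$ has total weight at most $1$. Suppose that
\[
k_1(G,x)=p+m \qquad\mbox{and}\qquad k_2(G,x)=\binom{p}{2}+pm+b,
\]
where $p\geq0$ is an integer and $1\leq m\leq2$. Then for every $t\geq3$,
\[
k_t(G,x)\ \geq\ \binom{p}{t}+m\binom{p}{t-1}+\min\{b,m-1\}\binom{p}{t-2}.
\]
\end{theorem}

The case $b\geq m-1$ follows from the clique density theorem of Razborov \cite{Razborov}, Nikiforov \cite{Nikiforov} and Reiher \cite{Reiher}, so what we have to prove is the case $b<m-1$. A by-product is the inequality in Lo's conjecture.

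\begin{corollary}
For $t\geq3$, an $n$-vertex graph with minimum degree $\delta n\geq n/2$ has at least $w^tf(1)$ cliques of size $t$.
\end{corollary}

\begin{proof}
Give every vertex weight $1/w$. Then $k_2\geq\binom{r}{2}$, so $b\geq\binom{m}{2}$. Also $m-1\geq\binom{m}{2}$.
\end{proof}

Section \ref{sec-prelim} reduces the counting of factors to weighted clique counts. Theorem \ref{thm-edges} is proved in Section \ref{sec-edges}, Theorem \ref{thm-weighted} in Section \ref{sec-weighted}, and Theorem \ref{thm-main} in Section \ref{sec-main}. Section \ref{sec-conclusion} lists what remains open.

\medskip

\noindent{\bf Notation}: We write $N(v)$ for the neighborhood of $v$ and $G_v$ for the subgraph it induces. Subgraphs inherit their weights. We use $x(S)$ for the total weight of a set $S$, and $\GM(x)$ for the geometric mean of all the weights. Logarithms are natural, $H$ is entropy, $a_+=\max\{a,0\}$, and $[z^t]$ extracts a coefficient. We will often use the identity $\partial k_t(G,x)/\partial x_v=k_{t-1}(G_v,x)$.

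\section{Preliminary remarks}\label{sec-prelim}

We first record some properties of $\gamma_t$. Suppose that $r=p+m>t$ with $1\leq m\leq2$. Then $tp/r$ lies strictly between the smallest and the largest exponent occurring in $f$. Hence the convex function $s\mapsto\log f(e^s)-tps/r$ tends to infinity in both directions. Its minimum is therefore attained, and depends continuously on $m$.

If $m$ is $1$ or $2$, then $f(g)$ is the $t$th elementary symmetric function of $p$ copies of $g$ and $m$ copies of $1$. By the AM--GM inequality the minimum of $g^{-tp/r}f(g)$ is then $\binom{r}{t}$, attained at $g=1$. It follows that $\gamma_t$ is continuous on $(1-1/t,1)$, and that
\begin{equation}\label{eq-integer}
\gamma_t(\delta)=\prod_{j=1}^{t-1}\left(1-\frac jr\right)\quad\mbox{when $r$ is an integer.}
\end{equation}

The next lemma turns a weighted inequality into a count of factors. Building a spanning structure at random from a fractional one of large entropy is the method of \cite{CK1,KSW}. Here we choose a new fractional factor at every step, which makes the degrees into martingales.

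\begin{lemma}\label{lem-lower}
Let $1-1/t\leq\delta'<\delta$ and $c>0$. Suppose that for all large $N$, every $N$-vertex graph $G'$ with minimum degree at least $\delta'N$ satisfies
\[
k_t(G',x)\geq c\,\frac{N^t}{t!}\,\GM(x)^t\quad\mbox{for all positive weightings $x$.}
\]
Then $\phi_t(n,\delta)\geq c-o(1)$.
\end{lemma}

\begin{proof}
Take such a graph $G'$. For a probability distribution $\mu$ on its $t$-cliques, let $\mu_v$ be the probability that the chosen clique contains $v$. For $x_v=e^{y_v}$ we have $\log k_t(G',x)=\max_\mu\{H(\mu)+\sum_vy_v\mu_v\}$. The hypothesis therefore says that
\[
\inf_y\max_\mu\Big\{H(\mu)+\sum_vy_v(\mu_v-t/N)\Big\}\geq\log(cN^t/t!).
\]
The expression in braces is affine in $y$, and is concave and continuous in $\mu$, which ranges over a simplex. By the minimax theorem there is a $\mu$ with
\begin{equation}\label{eq-mu}
\mu_v=t/N\ \mbox{ for all $v$}\qquad\mbox{and}\qquad H(\mu)\geq\log(cN^t/t!).
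\end{equation}

Now let $G$ have $n$ vertices and minimum degree at least $\delta n$. Put $n_i=n-ti$, and let $s$ be the largest integer with $n_s\geq\sqrt n$. Start with $U_0=V(G)$. If $i<s$ and $G[U_i]$ has minimum degree at least $\delta'n_i$, choose a clique of $G[U_i]$ from a distribution satisfying (\ref{eq-mu}), and remove it to get $U_{i+1}$. If some $G[U_i]$ with $i\leq s$ has smaller minimum degree, stop and declare failure.

Fix $v\in V(G)$ and let $Z_i=|N(v)\cap U_i|/n_i$, kept constant after a failure. The clique chosen at step $i$ contains on average $tZ_i$ neighbors of $v$, so $(Z_i)$ is a martingale. We have $Z_0\geq\delta$ and $|Z_{i+1}-Z_i|\leq t/n_{i+1}$, and the squares of these bounds sum to $O(n^{-1/2})$. By Azuma's inequality and a union bound, the probability $\pi$ of failure is at most $ne^{-\Omega(\sqrt n)}$.

Let $\mathcal S$ be the set of sequences of cliques produced by successful runs. By the chain rule, the entropy of the sequence produced is at least $(1-\pi)\sum_{i<s}\log(cn_i^t/t!)$. It is also at most $\log2+\log|\mathcal S|+O(\pi n\log n)$. Hence
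\[
|\mathcal S|\geq\Omega(1)\,c^s\prod_{i<s}\binom{n_i}{t}.
\]
By the Hajnal--Szemer\'edi theorem each member of $\mathcal S$ extends to a $K_t$-factor, and each factor contains at most $(n/t)!/(n_s/t)!$ members of $\mathcal S$. So
\[
F_t(G)\geq\Omega(1)\,c^s\,\frac{F_t(K_n)}{F_t(K_{n_s})}=c^{n/t}F_t(K_n)\,e^{-O(\sqrt n\log n)}. \qedhere
\]
\end{proof}

For upper bounds we use a weighted form of the entropy argument of Radhakrishnan \cite{Rad}; compare \cite{CK2,Luria}.

\begin{lemma}\label{lem-upper}
Fix $c,C>0$. Suppose that an $n$-vertex graph $G$ has a weighting $x$ with values in $[1/C,C]$ such that, uniformly in $v$,
\[
x_v\,k_{t-1}(G_v,x)\leq(c+o(1))\,\frac{n^{t-1}}{(t-1)!}\,\GM(x)^t.
\]
Then $F_t(G)\leq(c+o(1))^{n/t}F_t(K_n)$.
\end{lemma}

\begin{proof}
Scale so that $\GM(x)=1$, and let $D$ be the right-hand side of the hypothesis. We may assume that $F_t(G)>0$. Let $\mathcal F$ be a uniformly random factor. Give the vertices independent uniform labels $\lambda_v\in[0,1]$, and go through the vertices in decreasing order of label, revealing the member of $\mathcal F$ that contains each.

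Call $v$ {\em first} if it has the largest label in its member of $\mathcal F$. For such a $v$, let $W_v$ be the total weight of the $t$-cliques that contain $v$ and avoid all members revealed earlier. We apply the chain rule, and at each step the bound $H(\xi)\leq\E\log(W/W(\xi))$, valid for a random element $\xi$ of a weighted set of total weight $W$. The weights of the members of $\mathcal F$ have product $1$, so
\[
\log F_t(G)\leq\sum_v\E\big[\mathbf 1(v\mbox{ is first})\log W_v\big].
\]

Given $\mathcal F$ and $\lambda_v=s$, the vertex $v$ is first with probability $s^{t-1}$. Condition on this too. All but $O(n^{t-2})$ of the cliques containing $v$ meet $t$ different members of $\mathcal F$, and each of these is counted in $W_v$ with probability $s^{t(t-1)}$. By Jensen's inequality,
\[
\log F_t(G)\leq n\int_0^1s^{t-1}\log\big(D(s^{t(t-1)}+O(1/n))\big)\,ds=\frac nt\big(\log D-(t-1)+o(1)\big).
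\]
By Stirling's formula this is $\frac nt\log c+\log F_t(K_n)+o(n)$.
\end{proof}

Our weighted inequalities will be proved by lowering the heaviest weights. Cuckler and Kahn's entropy bound for $t=2$ also exploits a vertex of extreme weight.

\begin{lemma}\label{lem-lowering}
Let $D$ be a smooth function of $(x_1,\ldots,x_n)\in(0,\infty)^n$ that is homogeneous of positive degree. Suppose that whenever $1=x_1=\cdots=x_s>x_{s+1}\geq\cdots\geq x_n$, with $1\leq s\leq n$, we have either $D(x)\geq0$ or $\sum_{i\leq s}\partial D/\partial x_i\geq0$. Then $D(x)\geq0$ whenever $x_1\geq\cdots\geq x_n$.
\end{lemma}

\begin{proof}
Let $\psi(\tau)$ be the value of $D$ at $(\min\{x_i,\tau\})_i$, for $0<\tau\leq x_1$. This function is continuous and piecewise smooth, and it tends to $0$ as $\tau\to0$. By hypothesis and homogeneity it is non-decreasing on every interval on which it is negative. So it is never negative, and $\psi(x_1)=D(x)$.
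\end{proof}

\section{Proof of Theorem \ref{thm-edges} (edges and minimum degree)}\label{sec-edges}

Put $d_v=x(\Nb(v))$ and $u_v=1-d_v$, and call a weighted graph {\em admissible} if $u_v\geq0$ for all $v$. Admissibility is preserved when weights are lowered or vertices are deleted. We abbreviate $k_t(G,x)$ to $k_t$. Given an integer $q$, define
\[
h_1=k_1-q,\qquad h_2=k_2-\binom q2-(q-1)h_1,
\]
and, for $t\geq3$,
\[
R_t=k_t-\binom qt-\binom{q-1}{t-1}h_1-\binom{q-2}{t-2}h_2.
\]
We write $h_3=R_3$ and $\theta=-h_1$. {\em When these quantities are evaluated at $G_v$, the parameter is always $q-1$.} Note that $h_2$ and $h_3$ are affine in each weight, with
\begin{equation}\label{eq-partials}
\frac{\partial h_2}{\partial x_v}=h_1(G_v)=u_v-\theta,\qquad\frac{\partial h_3}{\partial x_v}=h_2(G_v).
\end{equation}

We use the clique density theorem \cite{Reiher} in the following form, which is obtained from the usual one by taking blow-ups.

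\begin{theorem}[Reiher]\label{thm-Reiher}
Let $q\geq2$ and $0\leq\eps\leq1$, and let $K$ be the complete graph with $q-1$ vertices of weight $1$ and one of weight $\eps$. If a weighted graph has the same value of $k_1$ as $K$ and at least as large a value of $k_2$, then it has at least as large a value of $k_t$ for every $t\geq3$. Equivalently, if $-1\leq h_1\leq0$ and $h_2\geq0$, then
\begin{equation}\label{eq-Reiher}
k_t\geq\binom qt+\binom{q-1}{t-1}h_1.
\end{equation}
\end{theorem}

In the setting of Theorem \ref{thm-edges} take $q=p+2$. Then $h_1=m-2$ and $h_2=b-(m-1)$, and
\[
R_t=k_t-\binom pt-m\binom p{t-1}-b\binom p{t-2}.
\]
If $h_2\geq0$, the required bound is (\ref{eq-Reiher}). So it remains to prove that
\begin{equation}\label{eq-goal}
R_t\geq0\quad\mbox{for all $t\geq3$, all $q\geq2$ and all admissible graphs with $h_2\leq0$.}
\end{equation}

\subsection{An averaging inequality}

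Let $A_{ij}=1$ if $j\in\Nb(i)$ and $A_{ij}=0$ otherwise. Put
\[
T=\sum_{i,j,l}x_ix_jx_lA_{ij}A_{jl}A_{li},\qquad U=\sum_vx_vu_v,\qquad\varphi(s)=s(1-s)(2-s).
\]
Inclusion--exclusion gives $2k_2=k_1^2-\sum_vx_vd_v$ and
\[
6k_3=k_1^3-3k_1\sum_vx_vd_v+3\sum_vx_vd_v^2-T.
\]
Substituting $k_1=q-\theta$ and $d_v=1-u_v$, we get
\begin{align}
2h_2&=U-\theta(1-\theta),\label{eq-h2}\\
6h_3&=k_1-T-\varphi(\theta)+3\sum_vx_vu_v(u_v-\theta).\label{eq-h3}
\end{align}
By (\ref{eq-h2}), an admissible graph with $h_2\leq0$ has $0\leq\theta\leq1$. In particular, by Theorem \ref{thm-Reiher}, the statement (\ref{eq-goal}) holds when $h_2=0$. Applying (\ref{eq-h2}) to $G_y$ gives
\begin{equation}\label{eq-h2link}
2h_2(G_y)=U(G_y)+(u_y-\theta)(1-\theta+u_y).
\end{equation}

The next lemma is a weighted form of the inequality on which Chao and Dong \cite{CD} base their proof of Chase's theorem.

\begin{lemma}\label{lem-CD}
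We have $\sum_vx_v\big(T-T(G_v)\big)\leq\sum_vx_vd_v^3$.
\end{lemma}

\begin{proof}
The left-hand side is
\[
\sum_{v,i,j,l}x_vx_ix_jx_l\,A_{ij}A_{jl}A_{li}\big(1-(1-A_{vi})(1-A_{vj})(1-A_{vl})\big).
\]
It is equal to
\[
\sum_{v,i,j,l}x_vx_ix_jx_l\,A_{vi}A_{vj}A_{vl}\big(1-(1-A_{ij})(1-A_{jl})(1-A_{li})\big).
\]
Indeed, after expanding and renaming indices, each sum has three terms of the shape of a triangle with a pendant edge, minus three of the shape of $K_4$ less an edge, plus one of the shape of $K_4$. The second sum is at most $\sum_vx_vd_v^3$.
\end{proof}

For adjacent vertices $v$ and $y$ put
\[
o_{vy}=x\big(\Nb(v)\cap\Nb(y)\big),\qquad\Delta_{vy}=u_v+u_y+o_{vy}-\theta.
\]
In $G_v$ the quantities $u_y$, $\theta$ and $u_y-\theta$ become $u_y+o_{vy}$, $\theta-u_v$ and $\Delta_{vy}$ respectively.

\begin{lemma}\label{lem-average}
For $q\geq3$ we have
\[
2k_1h_3\ \geq\ \sum_vx_v\Big(2h_3(G_v)-\sum_{y\in N(v)}x_yo_{vy}\Delta_{vy}\Big)-2\sum_vx_vu_vh_2(G_v).
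\]
\end{lemma}

\begin{proof}
By (\ref{eq-h3}),
\begin{align*}
6h_3(G_v)-6h_3={}&T-T(G_v)-d_v+\varphi(\theta)-\varphi(\theta-u_v)\\
&+3\sum_{y\in N(v)}x_y(u_y+o_{vy})\Delta_{vy}-3\sum_yx_yu_y(u_y-\theta).
\end{align*}
Multiply by $x_v/3$ and sum over $v$. We use Lemma \ref{lem-CD}, together with $d_v^3-d_v=-\varphi(u_v)$ and the identity
\[
\varphi(\theta)-\varphi(\theta-u)-\varphi(u)=3(2-\theta)u(u-\theta).
\]
This gives
\begin{align*}
2\sum_vx_vh_3(G_v)-2k_1h_3\leq{}&\sum_v\sum_{y\in N(v)}x_vx_yo_{vy}\Delta_{vy}\\
&+\sum_yx_yu_y\Big((2-\theta-k_1)(u_y-\theta)+\sum_{v\in N(y)}x_v\Delta_{vy}\Big).
\end{align*}
Now $\sum_{v\in N(y)}x_v\Delta_{vy}=U(G_y)+(k_1-d_y)(u_y-\theta)$. By (\ref{eq-h2link}), the expression in the last parentheses is therefore $2h_2(G_y)$.
\end{proof}

\subsection{Triangles}

To control the terms $o_{vy}\Delta_{vy}$ we need a little more than $h_3\geq0$. Fortunately that inequality strengthens itself.

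\begin{lemma}\label{lem-strengthen}
Fix $q\geq2$, and suppose that $h_3\geq0$ for all admissible graphs with $h_2\leq0$. Then all such graphs satisfy $2h_3\geq P$, where $P=\sum_vx_vu_v(u_v-\theta)_+$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If no vertex $y$ has $u_y>\theta$, then $P=0$ and we are done. Otherwise delete such a vertex $y$. By (\ref{eq-partials}), $h_2$ does not increase and $h_3$ falls by $x_yh_2(G_y)$.

The deletion raises $\theta$ by $x_y$. For $v\in\Nb(y)\setminus\{y\}$ it also raises $u_v$ by $x_y$, so the term of $P$ belonging to $v$ does not fall. For $v\in N(y)$ it leaves $u_v$ unchanged, so that term falls by at most $x_yx_vu_v$. Thus $P$ falls by at most
\[
x_y\Big(u_y(u_y-\theta)+\sum_{v\in N(y)}x_vu_v\Big)\leq2x_yh_2(G_y),
\]
where we used (\ref{eq-h2link}) and $\theta\leq1$. So the deletion does not increase $2h_3-P$, and the induction hypothesis applies.
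\end{proof}

We now prove (\ref{eq-goal}) for $t=3$ by induction on $q$. For $q=2$ we have $h_3=k_3\geq0$.

Let $q\geq3$ and suppose that $(G,x)$ is a counterexample. Among the weightings $0\leq x'\leq x$ with $h_2\leq0$, choose one that minimizes $h_3$. Call it $x$, and discard the vertices of weight zero. Since $h_3<0$, we must have $h_2<0$. Any single weight can therefore be lowered slightly without violating the constraint. By (\ref{eq-partials}) and minimality, $h_2(G_v)\leq0$ for every $v$.

The induction hypothesis and Lemma \ref{lem-strengthen} now apply to each $G_v$, and give
\[
2h_3(G_v)\geq\sum_{y\in N(v)}x_y(u_y+o_{vy})(\Delta_{vy})_+\geq\sum_{y\in N(v)}x_yo_{vy}\Delta_{vy}.
\]
So the right-hand side in Lemma \ref{lem-average} is non-negative. As $k_1=q-\theta>0$, we get $h_3\geq0$, a contradiction.

\subsection{Larger cliques}

We prove (\ref{eq-goal}) for $t\geq4$ by induction on $t$. If $t>q$ then $R_t=k_t\geq0$, so assume that $t\leq q$.

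First note that for $t\leq q$, the bound (\ref{eq-Reiher}) also holds for every admissible graph with $h_1>0$. Indeed, choosing the vertices of a clique one at a time gives
\[
k_t\geq\frac1{t!}\prod_{i=0}^{t-1}(q+h_1-i)\geq\binom qt\left(1+\frac{th_1}{q}\right).
\]
The same remark applies with $(q-1,t-1)$ in place of $(q,t)$.

Suppose that $(G,x)$ is a counterexample. As before, pass to a weighting $0\leq x'\leq x$ with $h_2\leq0$ that minimizes $R_t$. Among the minimizers take one of least total weight, and discard the vertices of weight zero. Again $h_2<0$. Since $R_t$ is affine in each weight, our choice forces
\[
\frac{\partial R_t}{\partial x_v}=k_{t-1}(G_v)-\binom{q-1}{t-1}-\binom{q-2}{t-2}h_1(G_v)<0
\]
for every $v$. In other words, (\ref{eq-Reiher}) fails for the $(t-1)$-cliques of $G_v$. Since $h_1(G_v)=u_v-\theta\geq-1$, this is only possible if $h_2(G_v)<0$. By induction, $R_{t-1}(G_v)\geq0$ for every $v$.

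From $\sum_vx_vk_{j-1}(G_v)=jk_j$ we obtain
\[
\sum_vx_vh_1(G_v)=(q-1)h_1+2h_2,\qquad\sum_vx_vh_2(G_v)=(q-2)h_2+3h_3,
\]
and hence
\[
tR_t=\sum_vx_vR_{t-1}(G_v)+3\binom{q-3}{t-3}h_3.
\]
We already know that $h_3\geq0$, so $R_t\geq0$. This contradiction proves (\ref{eq-goal}), and with it Theorem \ref{thm-edges}.

\section{Proof of Theorem \ref{thm-weighted} (weighted cliques)}\label{sec-weighted}

Write
\[
Q(z)=1+mYz+\binom m2Y^2z^2,\qquad\Phi=[z^t]\,Q(z)\prod_{a=1}^p(1+X_az).
\]
Our task is to show that $D=w^{-t}k_t(G,x)-\Phi$ is non-negative. We use induction on $t$. The case $t=1$ is the AM--GM inequality, so let $t\geq2$.

We verify the hypothesis of Lemma \ref{lem-lowering}. Suppose then that the largest weight is $1$, and let $S$ be the set of vertices of weight $1$. Call the $w$ vertices that define $X_a$ the $a$th {\em block}, and let $B$ be the set of the last $mw$ vertices.

For any $v$, consider the $n-w$ heaviest neighbors of $v$. The $i$th heaviest of them has weight at least $x_{w+i}$. Lower its weight to $x_{w+i}$, and apply the induction hypothesis, with $p-1$ in place of $p$, to the subgraph that these vertices induce. This gives
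\begin{equation}\label{eq-link}
w\,\frac{\partial}{\partial x_v}\big(w^{-t}k_t\big)=w^{1-t}k_{t-1}(G_v,x)\ \geq\ \Psi:=[z^{t-1}]\,Q(z)\prod_{a=2}^p(1+X_az).
\end{equation}
If $v\in S$ lies in the $a$th block then, since $X_a\leq X_1\leq1$,
\[
w\frac{\partial\Phi}{\partial x_v}=X_a\frac{\partial\Phi}{\partial X_a}\leq X_1\frac{\partial\Phi}{\partial X_1}\leq\Psi,
\]
and so $\partial D/\partial x_v\geq0$. This settles the case $S\cap B=\emptyset$.

Now suppose that $S$ meets $B$. Then every vertex outside $B$ has weight $1$. Put $\eps=m-1$ and $\beta=\frac12\eps(1-\eps)Y^2$. For $v\in S\cap B$ we have
\[
w\frac{\partial\Phi}{\partial x_v}=[z^{t-1}]\,(1+z)^p(Y+\eps Y^2z).
\]
Since $Q(z)-(1+z)(Y+\eps Y^2z)=(1-Y)(1+\eps Yz)-\beta z^2$, it follows from (\ref{eq-link}) that
\[
w\frac{\partial D}{\partial x_v}\geq(1-Y)\binom{p-1}{t-1}-\beta\binom{p-1}{t-3}.
\]
The assumption $p\geq2t-3$ gives $\binom{p-1}{t-1}\geq\binom{p-1}{t-3}$. So if $t=2$ or $1-Y\geq\beta$, then $\partial D/\partial x_v\geq0$ for all $v\in S$, as required.

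There remains the case in which $t\geq3$ and $1-Y<\beta$. Here we show that $D\geq0$. First,
\begin{equation}\label{eq-room}
mY-1-\binom m2Y^2=\beta-(1-Y)(1-\eps Y)>0.
\end{equation}
Let $M$ and $\sigma^2$ be the mean and the variance of the weights in $B$. For $0<s\leq1$ we have
\[
s-Y-Y\log\frac sY=\int_Y^s\frac{\xi-Y}{\xi}\,d\xi\geq\frac{(s-Y)^2}{2}.
\]
Averaging over the weights $s$ in $B$ gives
\begin{equation}\label{eq-CF}
M-Y\geq\sigma^2/2,
\end{equation}
an inequality of Cartwright and Field \cite{CF}.

We apply Theorem \ref{thm-edges} to the weighting $x/w$. Every set $\Nb(v)$ has weight at most $1$. The total weight is $p+mM$, and $1<mY\leq mM\leq2$ by (\ref{eq-room}). Using $x_vx_y\leq(x_v^2+x_y^2)/2$ for $y\in\Nb(v)$, we find that
\[
2k_2(G,x/w)\geq(p+mM)^2-\frac1w\sum_vx_v^2=(p+mM)^2-p-m(M^2+\sigma^2).
\]
So the quantity $b=k_2(G,x/w)-\binom p2-pmM$ satisfies, by (\ref{eq-CF}),
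\[
b\geq\binom m2M^2-\frac{m\sigma^2}{2}\geq\binom m2Y^2-m(M-Y).
\]
By (\ref{eq-room}), the last expression is also a lower bound for $mM-1$. Theorem \ref{thm-edges} now gives
\begin{align*}
w^{-t}k_t(G,x)&\geq\binom pt+mM\binom p{t-1}+\left(\binom m2Y^2-m(M-Y)\right)\binom p{t-2}\\
&=\Phi+m(M-Y)\left(\binom p{t-1}-\binom p{t-2}\right).
\end{align*}
The last term is non-negative because $p\geq2t-3$. Thus $D\geq0$, and Lemma \ref{lem-lowering} completes the proof.

\section{Proof of Theorem \ref{thm-main} (counting factors)}\label{sec-main}

\subsection{Lower bounds}

\begin{lemma}\label{lem-GM}
Let $w$ be a positive integer, let $G$ be an $n$-vertex graph with $|\Nb(v)|\leq w$ for all $v$, and let $x$ be a positive weighting.
\begin{enumerate}
\item If $t\geq3$ and $n\geq(2t-2)w$, then $k_t(G,x)\geq\gamma_t(1-w/n)\,\frac{n^t}{t!}\,\GM(x)^t$.
\item If $t\geq1$ and $n\geq tw$, then $k_t(G,x)\geq C\,\GM(x)^t$, where $C=\frac1{t!}\prod_{j=0}^{t-1}(n-jw)$.
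\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement write $r=n/w=p+m$ as in (\ref{eq-param}), so that $p\geq2t-3$. In the notation of Theorem \ref{thm-weighted}, let $g=(X_1\cdots X_p)^{1/p}/Y$. By the AM--GM inequality, the $j$th elementary symmetric function of the $X_a$ is at least $\binom pj(gY)^j$. Hence $k_t(G,x)\geq w^tY^tf(g)$. Since $\GM(x)=Yg^{p/r}$, the statement follows.

For the second we use induction on $t$, the case $t=1$ being the AM--GM inequality, and apply Lemma \ref{lem-lowering} to $k_t(G,x)-C\,\GM(x)^t$. Suppose that the largest weight is $1$ and that $x_v=1$. Let $W\leq1$ be the geometric mean of the $n-w$ smallest weights. As in (\ref{eq-link}), induction gives $k_{t-1}(G_v,x)\geq(Ct/n)W^{t-1}$. Also $\GM(x)^t\leq W^{t(n-w)/n}\leq W^{t-1}$. So the partial derivative with respect to $x_v$, which is $k_{t-1}(G_v,x)-(Ct/n)\GM(x)^t$, is non-negative.
\end{proof}

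Suppose that $\delta>1-1/(2t-2)$, and choose $\delta'$ with $1-1/(2t-2)\leq\delta'<\delta$. An $N$-vertex graph with minimum degree at least $\delta'N$ has $|\Nb(v)|\leq\lfloor(1-\delta')N\rfloor$ for all $v$. By the first part of Lemma \ref{lem-GM} and the continuity of $\gamma_t$, Lemma \ref{lem-lower} applies with any positive $c<\gamma_t(\delta')$. Letting $\delta'$ tend to $\delta$ gives
\[
\phi_t(n,\delta)\geq\gamma_t(\delta)-o(1).
\]
In the same way, the second part of Lemma \ref{lem-GM} gives the lower bound in part \ref{item-bounds} for every $\delta>1-1/t$. By (\ref{eq-integer}), that bound also covers the endpoint $\delta=1-1/(2t-2)$ of part \ref{item-exact}.

\subsection{The upper bound}

Let $w=\lfloor n/r\rfloor$. Take the join of $p$ independent sets of size $w$ with a triangle-free graph on a set $B$ of $n-pw$ vertices, all of whose degrees are $|B|-w$ or $|B|-w+1$. Since $m<2$, such a graph on $B$ exists for large $n$: take a regular bipartite graph, and duplicate one vertex if $|B|$ is odd. The join has minimum degree at least $n-w\geq\delta n$.

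Let $g$ minimize $g^{-tp/r}f(g)$, so that $gf'(g)=tpf(g)/r$. Give weight $1$ to the vertices of $B$ and weight $g$ to all the others. Up to an error $O(n^{t-2})$, the value of $x_vk_{t-1}(G_v,x)$ is
\[
w^{t-1}\,\frac{gf'(g)}{p}\quad\mbox{for $v\notin B$},\qquad w^{t-1}\,\frac{tf(g)-gf'(g)}{m}\quad\mbox{for $v\in B$}.
\]
Both are equal to $w^{t-1}tf(g)/r$. Since $\GM(x)\to g^{p/r}$, Lemma \ref{lem-upper} applies with $c=\gamma_t(\delta)$. Together with (\ref{eq-integer}) and the lower bounds above, this proves parts \ref{item-exact} and \ref{item-bounds}.

\subsection{Just above the threshold}

Let $r=t+\eps$ with $\eps>0$ small, so that $p=t-1$ and $m=1+\eps$. With $a=(t-1)\eps/r$ we have
\[
g^{-tp/r}f(g)=(1+\eps)\,g^a\left(1+\frac{(t-1)\eps}{2g}\right).
\]
This is least at $g=r(1-a)/2=t/2+O(\eps)$. Therefore
\begin{equation}\label{eq-near1}
\log\frac{r^t\gamma_t(\delta)}{t!}=\eps\left(1+\frac{t-1}{t}\Big(1+\log\frac t2\Big)\right)+O(\eps^2).
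\end{equation}

Consider instead the complete multipartite graph with $t$ parts of size $w=\lfloor n/r\rfloor$ and one part of size $n-tw=\eps w+O(1)$. For large $n$ its minimum degree is at least $\delta n$. Give weight $1$ to the vertices of the large parts, and weight $y=1/(t-(t-1)\eps)$ to those of the small part. Up to an error $O(n^{t-2})$, the value of $x_vk_{t-1}(G_v,x)$ is $w^{t-1}(1+(t-1)\eps y)$ in the large parts and $w^{t-1}ty$ in the small one. These are equal. So Lemma \ref{lem-upper} applies with $c=t!\,r^{1-t}y^{1-t\eps/r}$, and
\begin{equation}\label{eq-near2}
\log\frac{r^tc}{t!}=\eps(1+\log t)+O(\eps^2).
\end{equation}
The coefficient of $\eps$ in (\ref{eq-near1}) exceeds that in (\ref{eq-near2}) exactly when $(t-1)(1-\log2)>\log t$, and this holds for all $t\geq8$. Hence $c<\gamma_t(\delta)$ for small $\eps$, which proves part \ref{item-fails}.

\section{Concluding remarks}\label{sec-conclusion}

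For triangles, Theorem \ref{thm-main} leaves only the interval $2/3<\delta<3/4$ above the threshold. The competing construction used for part \ref{item-fails} does not win there to first order, and we expect no change in the answer.

\begin{conjecture}
For every $2/3<\delta<1$ we have $\phi_3(n,\delta)\to\gamma_3(\delta)$.
\end{conjecture}

For larger $t$ there are at least two regimes. Neither Theorem \ref{thm-edges} nor Lemma \ref{lem-lower} needs the condition $r\geq2t-2$. It enters only through two comparisons of binomial coefficients in Section \ref{sec-weighted}.

\begin{question}
For $t\geq8$, what is the set of $\delta$ for which $\phi_t(n,\delta)\to\gamma_t(\delta)$? Is the complete multipartite graph of Section \ref{sec-main} optimal when $\delta$ is close to $1-1/t$?
\end{question}

Cuckler and Kahn also found the least number of Hamilton cycles, again up to a subexponential factor. The natural analogue for cliques concerns powers of Hamilton cycles.

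\begin{question}
For fixed $k\geq2$ and $\delta$ close to $1$, does $L(n,\delta)$ contain, up to a factor $e^{o(n)}$, the fewest $k$th powers of Hamilton cycles among the $n$-vertex graphs with minimum degree at least $\delta n$?
\end{question}

\end{document}
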